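\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{dfn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{ex}{Example}[section]
\newcommand{\Pf}{\noindent{\em Proof}. }
\newcommand{\EPf}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}
\newcommand{\A}{\mathbb A}\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}\newcommand{\n}{\mathfrak n}\newcommand{\s}{\mathfrak s}
\newcommand{\p}{\mathfrak p}\newcommand{\z}{\mathfrak z}\newcommand{\h}{\mathfrak h}
\newcommand{\fd}{\mathfrak d}\newcommand{\fj}{\mathfrak j}
\newcommand{\fa}{\mathfrak a}\newcommand{\fc}{\mathfrak c}
\newcommand{\CA}{\mathcal A}\newcommand{\CB}{\mathcal B}\newcommand{\CD}{\mathcal D}
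\newcommand{\CE}{\mathcal E}\newcommand{\CF}{\mathcal F}\newcommand{\CK}{\mathcal K}
\newcommand{\CM}{\mathcal M}\newcommand{\CS}{\mathcal S}\newcommand{\CU}{\mathcal U}
\newcommand{\CY}{\mathcal Y}
\newcommand{\bs}{{\bf s}}\newcommand{\bc}{{\bf c}}\newcommand{\bP}{{\bf P}}
\newcommand{\ho}{\,\hat\otimes\,}\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Op}{Op}

\title{Deformation quantization for actions of exponential Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an exponential Lie group, $\n$ the nilradical of its Lie algebra $\g$, and $r\in\bigwedge^2\g$ a solution of the classical Yang--Baxter equation. We prove that $r$ is quantized by a non-formal universal deformation formula (UDF), defined on all smooth vectors of all tempered actions of $G$ on Fr\'echet algebras, if and only if $r$ maps the annihilator of $\n$ into $[\g,\n]$. This extends the existence theorems of Bieliavsky for $ax+b$ and of Bieliavsky and Gayral for negatively curved K\"ahlerian groups. The condition holds for every exact symplectic structure and on every nilpotent group. It fails for a four-dimensional symplectic group. The UDF can be chosen unital when $G$ is nilpotent or when an inner automorphism contracts $\n$, as happens in those K\"ahlerian groups and in the Iwasawa factor of every semisimple Lie group. An example shows that a unital choice is not always possible.
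\end{abstract}

\section{Admissible $r$-matrices on exponential groups}

\subsection{Rieffel's formula in the flat case}

Let $\R^d$ act isometrically on a Fr\'echet algebra, and let $r\in\bigwedge^2\R^d$. Rieffel \cite{Ri93} defined a deformed product on the smooth vectors. On eigenvectors of weights $\mu,\nu\in i(\R^d)^\star$ it reads
\begin{equation}\label{FLAT}
a\star_\theta b=e^{\frac{i\theta}{2}r(\mu,\nu)}\,ab\;.
\end{equation}
The construction extends to actions of polynomial growth \cite{LW}. If $\mu$ is real, however, the factor in (\ref{FLAT}) may grow exponentially in $\nu$, and smoothness of $b$ does not compensate for this. On a solvable group, real weights already occur in the adjoint representation. One should therefore expect a condition relating $r$ to the roots, although formal twists always exist \cite{Dr}.

Rieffel asked for such formulae on non-Abelian groups \cite{Ri98}. Bieliavsky \cite{Bi07} obtained one for isometric actions of $ax+b$ on Fr\'echet algebras; see also \cite{BBM} for algebras of functions. Bieliavsky and Gayral \cite{BG} extended it to tempered actions of the negatively curved K\"ahlerian groups. To our knowledge, theirs is the most general non-Abelian result on all smooth vectors; see the survey \cite{Bi26}. Recent work treats convergence of formal twists on analytic vectors \cite{EHW} and unitary dual cocycles on certain semidirect products \cite{BGNT1,BGNT2}.

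Theorem \ref{MAIN} below decides the question for every $r$ on every exponential group. As in \cite{BGNT1}, we compare an algebra of operators with the regular representation. Here the comparison is made between Schwartz spaces, and it does not require an explicit symbol map.

\subsection{Tempered actions}

Throughout, $G$ is an exponential Lie group and $N$ is a connected nilpotent normal subgroup containing $[G,G]$. The standard choice for $N$ is the nilradical. A smaller $N$ allows actions of faster growth. We set $\fd:=[\g,\n]$ and $D:=\exp\fd$. Haar measures are left-invariant.

A smooth map between Euclidean spaces is {\bf tempered} if each of its derivatives grows at most polynomially. A tempered diffeomorphism is also required to have a tempered inverse. Choose a basis $X_1,\dots,X_k$ of a complement of $\n$, and put $\sigma(t):=\exp(t_1X_1)\cdots\exp(t_kX_k)$. We give the point $\sigma(t)\exp Y$, $Y\in\n$, the coordinates $(\sinh t_1,\dots,\sinh t_k,Y)$. A connected subgroup $H$ is given coordinates in the same way, using $H\cap N$.

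\begin{lem}\label{TEMP}
\begin{enumerate}
\item[(i)] The group operations are tempered. A change of the $X_i$ is a tempered diffeomorphism.
\item[(ii)] For every connected subgroup $H$, there is a product $\tau:\R^d\to G$ of reparametrized one-parameter subgroups such that $(y,h)\mapsto\tau(y)h$ is a tempered diffeomorphism $\R^d\times H\to G$.
\end{enumerate}
\end{lem}
\Pf
Suppose that a product of factors $\exp(\ell_j(t)X'_j)$, with $\ell_j$ linear, takes its values in $N$. Its logarithmic derivatives are exponential polynomials in $t$. Since $N$ is nilpotent, its logarithm is obtained from them by finitely many quadratures, and is again an exponential polynomial. So are the entries of $\Ad\sigma(t)$. Such functions are tempered in the $\sinh t_i$, and the law of $N$ is polynomial. This gives (i).

For (ii), let the last $X_i$ form a basis of $\h$ modulo $\h\cap\n$. Write $g=\sigma_1(t')\,n\,\sigma_2(t'')$ with $\sigma_2(t'')\in H$, and split $n$ by a weak Malcev basis of $\n$ through $\h\cap\n$ \cite[\S1.2]{CG}.
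\EPf

These coordinates define the Schwartz space $\CS(G)$. Let $w(g)$ be $2$ plus the norm of the coordinates of $g$. {\em Rapidly decreasing} means $O(w^{-l})$ for every $l$. We may replace $w$ by any weight such that each of the two is dominated by a power of the other.

In the spirit of \cite{BG}, a strongly continuous action $\alpha$ of $G$ on a Fr\'echet space is {\bf tempered} if every continuous seminorm $q$ satisfies $q(\alpha_ga)\le w(g)^lq'(a)$ for some $l$ and some continuous seminorm $q'$. Isometric actions are tempered. The action on the smooth vectors of a tempered action is tempered.

Fix $r=\sum r^{ij}X_i\otimes X_j\in\bigwedge^2\g$ with $[r,r]=0$, the $X_i$ now running over a basis of $\g$. Let $I$ denote a compact interval centred at $0$, which we shrink when necessary. By reparametrization, one may always let the parameter range over $\R$.

\begin{dfn}
A {\bf UDF} for $r$ assigns, to every tempered action of $G$ by automorphisms of a Fr\'echet algebra $\A$, a family $\{\star_\theta\}_{\theta\in I}$ of associative products on the space $\A^\infty$ of smooth vectors, such that:
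\begin{enumerate}
\item[(i)] every continuous equivariant homomorphism $\A\to\A'$ preserves $\star_\theta$;
\item[(ii)] the family defines a continuous bilinear map $\A^\infty\times\A^\infty\to C^\infty(I,\A^\infty)$, and $a\star_0b=ab$;
\item[(iii)] for commutative $\A$, one has $a\star_\theta b-b\star_\theta a=i\theta\sum r^{ij}(X_ia)(X_jb)+O(\theta^2)$.
\end{enumerate}
It is {\bf unital} if $x\star_\theta a=xa$ and $a\star_\theta x=ax$ whenever $x$ is $G$-invariant.
\end{dfn}

\subsection{Admissibility}

The image $\s$ of $r^\sharp:\g^\star\to\g$ is a subalgebra, and the inverse of $r$ is a non-degenerate 2-cocycle $\omega$ on $\s$ \cite{Dr}. We write ${}^\perp$ for orthogonals in $(\s,\omega)$ and ${}^0$ for annihilators in $\g^\star$.

\begin{dfn}
We call $r$ {\bf admissible} if $r^\sharp(\n^0)\subset[\g,\n]$, or equivalently if $r^\sharp(\fd^0)\subset\n$.
\end{dfn}

\begin{ex}\label{EX}
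{\rm (i) Every $r\in\bigwedge^2\n$ is admissible.

(ii) If $\omega=\xi([\cdot,\cdot])$ is exact, then $r$ is admissible. Indeed, let $F\in\s$ satisfy $\xi\circ\ad F=\xi$, and let $X=r^\sharp\lambda$ with $\lambda\in\n^0$. The form $\xi\circ\ad X=\pm\lambda|_\s$ vanishes on brackets, so $\xi\circ\ad[F,X]=\xi\circ\ad X$. Hence $X=[F,X]$. This lies in $\n$, and then in $[\g,\n]$.

(iii) Let $\g=\langle H,K,V_+,V_-\rangle$, the only non-zero brackets being $[H,V_\pm]=\pm V_\pm$. The non-degenerate solution $r=H\wedge K+V_+\wedge V_-$ is not admissible for the nilradical, because $K\notin[\g,\n]$.}
\end{ex}

Admissibility provides a special polarization. We obtain it by repeated symplectic reduction, for which see \cite{BC}.

\begin{lem}\label{CHAIN}
Let $r$ be admissible. There are isotropic subalgebras $0=\fj_0\subset\dots\subset\fj_q\subset\fj_{q+1}=\p$ of $\s$ such that:
\begin{enumerate}
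\item[(i)] each $\s_i:=\fj_i^\perp$ is a subalgebra, $\fj_i$ and $\fj_{i+1}$ are ideals of $\s_i$, and $\fj_{i+1}/\fj_i$ is Abelian;
\item[(ii)] $\fj_q\subset\fd$, $\s_q\subset\n$, the quotient $\s_q/\fj_q$ is Abelian, and $\p=\p^\perp$.
\end{enumerate}
\end{lem}
\Pf
Suppose that $\fj_i\subset\fd$ is constructed and that $\fd\cap\s_i\ne\fj_i$. Choose a minimal ideal $\fj_{i+1}/\fj_i$ of the symplectic Lie algebra $\s_i/\fj_i$ inside $(\fd\cap\s_i)/\fj_i$. It is Abelian, of dimension one or two. By the cocycle identity, the adjoint action preserves the restriction of $\omega$ to it. In dimension two, exponentiality provides an element acting with non-zero trace. So the ideal is isotropic in both cases. Its orthogonal is a subalgebra, again by the cocycle identity.

The process stops when $\fd\cap\s_q=\fj_q$. Taking orthogonals gives $\s_q=r^\sharp(\fd^0)+\fj_q\subset\n$. Hence $[\s_q,\s_q]\subset\fd\cap\s_q=\fj_q$. Take for $\p$ any Lagrangian subspace containing $\fj_q$.
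\EPf

\section{Strict quantizations of admissible $r$-matrices}

\subsection{Modules}

A {\bf $G$-module} is a Fr\'echet $C^\infty(I)$-module with a smooth tempered action of $G$. All linear maps between modules are continuous and $C^\infty(I)$-linear, and a {\bf morphism} is an equivariant one. Let $\bs$ be the space of rapidly decreasing sequences. Recall that $\CS(\R^n)$, $\bs\ho\bs$, $\bs\oplus\bs$ and $\bs\oplus\C$ are all isomorphic to $\bs$. We let $G$ act by left translations $L$ on
$$
\CF=\CF(G):=C^\infty(I,\CS(G))\qquad\mbox{and}\qquad\CE:=\CF\ho\bs\;.
$$
A module is {\bf projective} if it is a direct summand of $\CE$.

With the notation of Lemma \ref{TEMP}, write $g\tau(y)=\tau(gy)h(g,y)$. An $H$-module $\CM$ induces the $G$-module $\Ind_H^G\CM:=\CS(\R^d,\CM)$, where $(gk)(gy)=h(g,y)k(y)$. One has $\Ind_H^G\CF(H)=\CF(G)$.

For a connected normal subgroup $Z\subset N$, the {\bf coinvariants} of a $G$-module $\CM$ are $\CM_Z:=\CM/\overline{\z\CM}$. Integration over the cosets $gZ$ identifies $\CF(G)_Z$ with $\CF(G/Z)$, and this quotient map has a linear section independent of $\theta$.

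Fix $\phi\in C_c^\infty(G)$ with $\int L_g\phi\dd g=1$. Every linear map $T$ from $\CF$ or $\CE$ to a module has an average
\begin{equation}\label{AV}
T^\natural f:=\int_G g\,T(\phi\cdot L_g^{-1}f)\dd g\;.
\end{equation}
The integral converges because $\phi\cdot L_g^{-1}f$ decreases rapidly, and $T^\natural$ is a morphism. If $T$ is equivariant modulo a closed submodule of its target, then $T^\natural\equiv T$ modulo that submodule. In particular, morphisms between the modules $\CF(G/Z)$ and $\CE(G/Z)$ lift to $G$.

\subsection{An algebra of kernels}

In the rest of this section $r$ is admissible. Let $S,S_i,P$ be the subgroups given by Lemma \ref{CHAIN}. Let $\tilde\s=\s\oplus\R\bc$ be the central extension defined by $\omega$, with exponential group $\tilde S$. Tildes denote preimages in $\tilde S$, and the preimage of $S\cap N$ plays the role of $N$. Since $\p$ is isotropic, $\tilde P=P\times\exp\R\bc$.

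Apply Lemma \ref{TEMP} to each $\tilde S_{i+1}\subset\tilde S_i$, taking the generators in $\s$. At the last step, use instead the exponential map on a complement of $\p$ in $\s_q$. The product of these sections is a map $\tau:\R^m\to\tilde S$. It identifies $S/P$ with $\R^m$, and each $B_i:=S_i/P$ with a linear subspace. Write
$$
g\tau(x)\in\tau(gx)\exp(\varphi(g,x)\bc)\,P\;,
$$
and let $j(g,x)$ be the Jacobian of $x\mapsto gx$. All these maps are tempered. For $\theta\neq0$, the induced representation of $\tilde S$ on $\CS(\R^m)$ is
$$
(\pi_\theta(g)f)(gx)=e^{\frac i\theta\varphi(g,x)}j(g,x)^{-1/2}f(x)\;.
$$
Put $\CK_S:=C^\infty(I,\CS(\R^{2m}))$ and $\Op(k)f(x):=\int k(x,v)f(x+\theta v)\dd v$. Composition of operators and conjugation by $\pi_\theta$ become
\begin{align}
(k\circ k')(x,v)&=\int k(x,u)\,k'(x+\theta u,v-u)\dd u\;,\label{PROD}\\
(\alpha_g^{-1}k)(x,v)&=e^{\frac i\theta(\varphi(g,x+\theta v)-\varphi(g,x))}\sqrt{j(g,x)\,j(g,x+\theta v)}\;k\Big(gx,\frac{g(x+\theta v)-gx}\theta\Big)\;.\label{ACT}
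\end{align}
Difference quotients of tempered maps are tempered, also across $\theta=0$. So $\CK_S$ is an associative algebra and an $S$-module, and $S$ acts by automorphisms. We set
$$
\CK:=\Ind_S^G\CK_S\;,
$$
with the pointwise product. At $x=0$, formula (\ref{ACT}) makes $\CM:=C^\infty(I,\CS(\R^m))$ a $P$-module. The map $k\mapsto[x\mapsto(\alpha_{\tau(x)}^{-1}k)(0,\cdot)]$ identifies $\CK_S$ with $\Ind_P^S\CM$. Hence $\CK=\Ind_P^G\CM$.

The {\bf symbol} of $k\in\CK_S$ is $\hat k(x,\xi):=\int k(x,v)e^{i\xi v}\dd v$. On symbols, (\ref{PROD}) is the Kohn--Nirenberg product. Its Taylor coefficients in $\theta$ are bidifferential, and its commutator is $i\theta\{\,,\}+O(\theta^2)$ for the canonical bracket.

\begin{lem}\label{CLASS}
At $\theta=0$, the action on symbols comes from an action of $S$ on $\R^{2m}$. The orbit map of the origin is a tempered diffeomorphism $S\to\R^{2m}$. It identifies the canonical bracket with the left-invariant bracket defined by $\pm r$.
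\end{lem}
\Pf
By (\ref{ACT}), the action is $g(x,\xi)=(gx,(\xi+{\rm d}_x\varphi)\circ({\rm d}_xg)^{-1})$. As $P\subset N$, it acts on the fibre over $0$ by unipotent affine maps. An element $Y\in\p$ moves the origin with velocity $\omega(Y,\cdot)\in(\s/\p)^\star$, so the orbit is open. By the Chevalley--Rosenlicht theorem \cite[\S3.1]{CG}, orbits of unipotent actions are closed, have connected stabilizers, and have polynomial parametrizations with polynomial inverses. So $P$ maps onto the fibre by a tempered diffeomorphism, and therefore so does $S$ onto $\R^{2m}$.

The action is generated by the leading symbols $J_X$ of the operators $\frac\theta i{\rm d}\pi_\theta(X)$, $X\in\s$. They vanish at the origin and satisfy $\{J_X,J_Y\}=-J_{[X,Y]}-\omega(X,Y)$. This determines the bracket at the origin, hence everywhere.
\EPf

We obtain the sign $+$ by changing $\theta$ into $-\theta$ if necessary. Symbols now identify $\CK$ with $\CF$ as a vector space. In general this identification is equivariant only at $\theta=0$.

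Formulae (\ref{PROD}) and (\ref{ACT}) also apply to finite sums $\sum c_\beta(\theta,x)\,\partial^\beta\delta(v)$ with tempered coefficients. These form an algebra $\CD$ of multipliers of $\CK_S$. Let $\CD_0$ be its fibre at $x=0$, on which $P$ acts.

\begin{lem}\label{COINV}
\begin{enumerate}
\item[(i)] The closure of $\fj_i\CM$ is the space of functions vanishing on $B_i$. The same holds at each fixed $\theta$.
\item[(ii)] The action of $P$ on $\CM/\overline{\fj_q\CM}=C^\infty(I,\CS(B_q))$ does not depend on $\theta$.
\item[(iii)] $H^1(\p,\CD_0)=0$.
\end{enumerate}
\end{lem}
\Pf
Let $Y\in\fj_{i+1}$ and $x\in B_i$. Since $\fj_{i+1}$ is an ideal of $\s_i$, the element $\exp Y$ fixes $x$. Since $\ad Y$ is nilpotent, $j(\exp Y,x)=1$. Moreover,
$$
\varphi(\exp Y,x)=\langle\bc^\star,\Ad_{\tau(x)}^{-1}Y\rangle=:\langle\mu(x),Y\rangle\;.
$$
Here $\mu:B_i\to(\fj_{i+1}/\fj_i)^\star$ is the orbit map of $\bc^\star$ in the dual of the ideal $\fj_{i+1}\oplus\R\bc$ of $\tilde\s_i$. The stabilizer has Lie algebra $\tilde\s_{i+1}$. It is connected, as are all stabilizers in modules of exponential type \cite[Ch.~I]{Be}. So $\mu$ is a submersion with zero set $B_{i+1}$. The same is true of $\mu_\theta(v):=\mu(\theta v)/\theta$ for every $\theta$, including $0$.

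Thus $Y$ acts as multiplication by $-i\langle\mu_\theta,Y\rangle$, both on restrictions of functions to $B_i$ and on distributions on $B_i$. The components of $\mu_\theta$ generate the compactly supported functions on $I\times B_i$ that vanish on $I\times B_{i+1}$. These are dense among the Schwartz functions vanishing there. This proves (i) by induction. For $i=q$, Lemma \ref{CHAIN} (ii) gives $\langle\mu_\theta(v),Y\rangle=\omega(Y,v)$, whence (ii).

The proof of (iii) resembles the one for Whittaker modules \cite{GG}. Let $\CD_i\subset\CD_0$ consist of the derivatives of $\delta$ along $B_i$. Complete $\mu_\theta$ to local coordinates on $B_i$ at $0$, smoothly in $\theta$. The complex of the Abelian Lie algebra $\fj_{i+1}/\fj_i$ with values in $\CD_i$ is then a polynomial de Rham complex. So it has $H^0=\CD_{i+1}$ and $H^1=0$. By induction, the inflation-restriction sequence gives $H^0(\fj_i,\CD_0)=\CD_i$ and $H^1(\fj_i,\CD_0)=0$ for all $i$.
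\EPf

\begin{prop}\label{DECAY}
Let $k,k'\in\CK$.
\begin{enumerate}
\item[(i)] The map $g\mapsto k\circ\alpha_gk'$ is rapidly decreasing on $G$, with bounds continuous in $k$ and $k'$.
\item[(ii)] There is $c\in C^\infty(I)$, depending only on $k'$, with $\int\alpha_gk'\circ k\dd g=\int k\circ\alpha_gk'\dd g=c\,k$.
\item[(iii)] For $I$ small enough, $\CK$ is projective.
\end{enumerate}
\end{prop}
\Pf
(i) We first treat $\CK_S$. Let $(\kappa,V)$ be the sum of the adjoint representation of $S$ on $\tilde\s_\C$ and of the characters $e^{\pm t_i}$, where the $t_i$ are linear coordinates on $S/(S\cap N)$. On $S\cap N$ it is unipotent, and it is faithful because $\omega$ is non-degenerate. Hence $w$ is dominated on $S$ by a power of $\|\kappa\|$.

By Lie's theorem, $\kappa$ is upper triangular in some basis $e_1,e_2,\dots$ By Lemma \ref{COINV} (iii), $H^1(\p,\CD_0\otimes V')=0$ for every unipotent $V'$. So each $\delta\otimes e_n$ becomes $P$-invariant after adding terms in $e_1,\dots,e_{n-1}$. These invariant vectors are the columns of a triangular matrix $u_0$ over $\CD_0$. The rule $(\alpha_g^{-1}u)(0,\cdot)=\kappa(g)u_0$ therefore defines a triangular matrix $u$ over $\CD$, and $\alpha_g^{-1}u=\kappa(g)u$. Its diagonal entries are characters, viewed as functions on $S/P$. So $u$ is invertible over $\CD$, and $u\circ\alpha_g(u^{-1})=\kappa(g)$. Consequently,
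\begin{equation}\label{REMOVE}
\kappa(g)\,(k\circ\alpha_gk')=(k\circ u)\circ\alpha_g(u^{-1}\circ k')\;.
\end{equation}
A given seminorm of $k\circ\alpha_gk'$ is $O(w(g)^{l_0})$, with $l_0$ independent of $k$ and $k'$. Iterating (\ref{REMOVE}), we keep this bound after multiplying by any power of $\|\kappa(g)\|$. This proves the claim on $S$.

On $G$, let $\tau'$ be the section of $G/S$. Then $(k\circ\alpha_gk')(y)=k(y)\circ\alpha_sk'(y')$, where $g=\tau'(y)\,s\,\tau'(y')^{-1}$. This decreases rapidly in $(y,s,y')$, hence in $(y,g)$. Derivatives in $y$ produce terms of the same form with tempered coefficients.

(ii) Fix $\theta\ne0$. Apply (i) to kernels $k$ of rank one. We see that $C:=\int\Op((\alpha_gk')(0))\dd g$ is a continuous operator on $\CS(\R^m)$, and it commutes with $\pi_\theta$. The functional $f\mapsto Cf(0)$ is then $P$-invariant. Up to rescaling and complex conjugation, $\pi_\theta|_P$ is the fibre of $\CM$ at $\theta$. By Lemma \ref{COINV} (i), the functional is a multiple $c(\theta)f(0)$. Transitivity of $S$ gives $C=c(\theta)$, and $G$-invariance gives the same scalar at every $y$.

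So the first integral is $ck$ for $\theta\neq0$. As it lies in $\CK$ for all $k$, the function $c$ extends smoothly to $I$. The second integral and $ck$ have the same product with every element of $\CK$ placed on their right, so they coincide.

(iii) At $\theta=0$ the product is pointwise, so we can choose $k'$ with $c(0)=1$. Shrink $I$ so that $c$ does not vanish. Let $G$ act on $\CS(G,\CK)$ by left translations only; this module is projective. The morphisms $k\mapsto[g\mapsto k'\circ\alpha_g^{-1}k]$ and $f\mapsto c^{-1}\int\alpha_gf(g)\dd g$ exhibit $\CK$ as a direct summand of it.
\EPf

\subsection{A quantization map}

For $\psi\in\CF(N)$, we write $(f*\psi)(g):=\int_Nf(gn^{-1})\psi(n)\dd n$.

\begin{prop}\label{QUANT}
There is a morphism $Q:\CF\to\CK$ such that:
\begin{enumerate}
\item[(i)] its Taylor series on symbols is $1+\sum_{n\geq1}\theta^nQ_n$, where the $Q_n$ are differential operators;
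\item[(ii)] it induces an isomorphism $\CF_D\to\CK_D$.
\end{enumerate}
For $I$ small enough, there are also morphisms $A:\CF\to\CK$ and $B:\CK\to\CF$ such that
\begin{equation}\label{BA}
BAf=f*\psi\;,\qquad\psi\in\CF(N)\;,\qquad\textstyle\int_N\psi=1\;.
\end{equation}
\end{prop}
\Pf
Lemma \ref{CLASS} gives a linear isomorphism $T:\CF(P)\to\CM$, independent of $\theta$ and equivariant at $\theta=0$. Put $J:=\exp\fj_q$. By Lemma \ref{COINV} (i) and (ii), $T$ induces an isomorphism of $J$-coinvariants that is equivariant for all $\theta$. Its average $T^\natural$ over $P$ induces the same one, and equals $T$ at $\theta=0$. Set $Q:=\Ind_P^GT^\natural$.

Each Taylor coefficient of (\ref{ACT}) is its value at $\theta=0$, composed with a differential operator in $v$ whose coefficients are polynomial in $v$. Such an operator is differential on symbols as well. Inserting this into (\ref{AV}) and into the identification $\CK=\Ind_P^G\CM$ gives (i).

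For (ii), it suffices to show that $\Ind_P^G\CM'$ and $\Ind_P^G\CM'_J$ have the same $D$-coinvariants, for $\CM'=\CM$ and $\CM'=\CF(P)$. The module $\Ind_P^G\CM'$ is a quotient of $\CS(G)\ho\CM'$, with $G$ acting on the first factor, through $f\otimes m\mapsto[y\mapsto\int_Pf(\tau(y)p)\,pm\dd p]$. For $Y\in\fj_q$, the elements $f\otimes Ym$ and $-\tilde Yf\otimes m$ have the same image, $\tilde Y$ being the left-invariant vector field. Since $Y\in\fd$, the function $\tilde Yf$ has integral zero on every coset of $D$. So this image vanishes in the $D$-coinvariants, as required.

Finally, let $Bk(g)$ be the value at $e\in G$ of the symbol of $\alpha_g^{-1}k\circ k'$, where the symbol of $k'$ equals $1$ at $e$. By Proposition \ref{DECAY} (i), $B$ is a morphism $\CK\to\CF$. It is the identity at $\theta=0$. Both $B$ and $Q$ commute with multiplication by functions on $G/N$. So $BQ$ is induced from an endomorphism $T'$ of $\CF(N)$. Take $\psi_0\in\CS(N)$ of integral one, and put $Af:=Q(f*\psi_0)$. Then $BAf=f*T'\psi_0$. The integral of $T'\psi_0$ equals $1$ at $\theta=0$, and we divide $A$ by it.
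\EPf

\section{Symbol maps}

The map $Q$ need not have a right inverse. We now correct it by terms that vanish to infinite order at $\theta=0$. The tools are Borel summation and the decomposition method of Pe\l czy\'nski \cite{Pel}.

\subsection{Flat functions}

\begin{lem}\label{SUB}
If $\fd\ne0$, there are a minimal ideal $\z\subset\fd$ of $\g$ and a subalgebra $\h$ of one of the following forms:
\begin{enumerate}
\item[(a)] $\h=\R X\ltimes\z$, where $\z$ is $\R$ or $\C$, and $\ad X$ acts on it as a scalar of real part $1$;
\item[(b)] $\h=\langle X,Y,E\rangle$, where $Y\in\n$, the element $E=[X,Y]$ is central in $\g$, and $\z=\R E$.
\end{enumerate}
\end{lem}
\Pf
Let $\fc\neq\n$ be the intersection of $\n$ with the centre of $\g$. Choose a minimal ideal $\fa/\fc$ of $\g/\fc$ inside $\n/\fc$, and let $\g_0$ be the kernel of the action on it. If $[\g_0,\fa]\ne0$, we obtain (b). Otherwise exponentiality gives $\g=\g_0\oplus\R X$, where $X$ acts on $\fa/\fc$ as a scalar of real part $1$. Then $\z:=[X,\fa]$ is an ideal isomorphic to $\fa/\fc$, and we obtain (a).
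\EPf

Write $g=\tau(y)\exp z$ with $z\in\z$, and take the Fourier transform in $z$, with dual variable $\eta$. The closed submodule
$$
\CE^{(n)}:=\theta^n\z^n\CE
$$
consists of the functions that vanish to order $n$ both at $\theta=0$ and at $\eta=0$. Let $\CE^\flat:=\bigcap_n\CE^{(n)}$, and define $\CF^\flat$ likewise. Then $\CE^\flat=\CF^\flat\ho\bs\simeq\CE^\flat\oplus\CE^\flat$. Since $\CE^\flat=\theta\z\,\CE^\flat$, every morphism $\CE^\flat\to\CE$ takes its values in $\CE^\flat$.

\begin{lem}\label{ABS}
For $\z$ as in Lemma \ref{SUB}, the module $\CE^\flat$ is isomorphic to a direct summand of $\CF$.
\end{lem}
\Pf
Both modules are induced from $H=\exp\h$, so we may assume $G=H$. Choose a real $\beta\in C_c^\infty(]0,1[)$ with $\sum_{n\in\Z}\beta(u+n/2)^2=2$. For each $\Lambda\in\R$, the functions
$$
\beta_{n,m}(u):=\beta(u-n)\,e^{i(4\pi m+\Lambda)u}\qquad(n\in\Z,\ m\in\N)
$$
are orthonormal.

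{\em Case (a).} Write $h=\exp(tX)\exp z$. For $\eta\neq0$, replace $(t,\eta)$ by
$$
\xi:=\eta\circ e^{-t\ad X}\;,\qquad u:=\log|\eta|\;,
$$
so that $t=u-\log|\xi|$. Left translations act only through the variable $\xi$. Right translation by $\exp(sX)$ is a constant multiple of $f(\xi,u)\mapsto f(\xi,u+s)$. In particular, $\partial_u$ preserves $\CF$.

Let $W$ be the module of functions of $(\theta,\xi)$ whose derivatives all decrease rapidly in $|\xi|+|\xi|^{-1}+|\theta|^{-1}$. Then $\CF^\flat=W\ho\CS(\R)$, the last variable being $\sinh u$. Hence $\CE^\flat\simeq W\ho\bs$. Take $\Lambda=|\theta|^{-1}$, and set
\begin{equation}\label{IOTA}
\iota(c):=\sum_mc_m\,\beta_{0,m}\;,\qquad\iota'(f)_m:=\int f\,\overline{\beta_{0,m}}\dd u\;.
\end{equation}
Clearly $\iota$ is a morphism $W\ho\bs\to\CF$. For $0\le u\le1$, an element of $\CF$ decreases rapidly in $|\xi|+|\xi|^{-1}$. Integrations by parts in $u$ give any power of $(4\pi m+\Lambda)^{-1}$. So $\iota'$ is a morphism $\CF\to W\ho\bs$, and $\iota'\iota=1$.

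{\em Case (b).} Write $h=\exp(tX)\exp(yY+zE)$. As $Y\in\n$, we may take the Fourier transform in $(y,z)$, with dual variables $(\xi,\eta)$. For $\eta\ne0$, replace $(t,\xi)$ by
$$
u:=\xi/\eta\;,\qquad u':=u-t\;.
$$
Left translations act only through $(u',\eta)$, and $\partial_u=\partial_t+\eta\partial_\xi$ preserves $\CF$. Let $\varpi(t)$ be $1+|t|$ if $X\in\n$, and $e^{|t|}$ otherwise. Take $\Lambda=|\theta\eta|^{-1}$. Then $\CF^\flat$ consists of the functions whose derivatives all decrease rapidly in $\varpi(u-u')+|u|+|\eta|+\Lambda$.

Let $\CY$ be the module of families $c_{n,m}(\theta,\eta,u')$ whose derivatives all decrease rapidly in
$$
\varpi(n-u')+|n|+m+|\eta|+\Lambda\;.
$$
Choose a real $\chi\in C_c^\infty(]-1,1[)$ with $\sum\chi(u-n)^2=1$, and expand $\chi(u-n)f$ in Fourier series on $[n-1,n+1]$. This makes $\CF^\flat$ a direct summand of $\CY$. As $\CY\ho\bs\simeq\CY$, so is $\CE^\flat$.

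Define $\iota$ and $\iota'$ as in (\ref{IOTA}), now using all the $\beta_{n,m}$. A given seminorm of $\CY$ costs a fixed power of $m+\Lambda$, and integrations by parts in $u$ gain any power. So $\CY$ is a direct summand of $\CF$.
\EPf

We say that $G$ is {\bf contractive} if, for some $X\in\g$, all eigenvalues of $\ad X$ on $\n$ have positive real parts. Let $d$ be a left-invariant Riemannian distance. In this case $d(e,\exp Y)=O(\log(2+|Y|))$ on $\n$, while the coordinates of $g$ always grow at most exponentially with $d(e,g)$. So we may take the submultiplicative weight $w(g)=e^{d(e,g)}$. In particular, every strongly continuous action of such a group on a Banach space is tempered.

\begin{lem}\label{ABSK}
Let $G$ be contractive, and let $\z\subset\n$ be a minimal ideal of $\g$. Let $\CK$ be any module with morphisms $A,B$ satisfying (\ref{BA}). Then $\CE^\flat$ is isomorphic to a direct summand of $\CK$.
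\end{lem}
\Pf
After rescaling $X$, we are in case (a) above. Call a sequence of linear maps $T_j$ {\em negligible} if $\{e^{lj}T_j\}$ is equicontinuous for every $l$. Call it {\em moderate} if every seminorm satisfies $q(T_jf)\le e^{Cj}q'(f)$ for some $C$ and $q'$. A negligible sequence followed by a moderate one is negligible.

Let $R$ be right translation by $\exp X$, and put
$$
k_j:=1-R^{-j}BAR^j\;,\qquad x_0:=1\;,\qquad x_{j+1}:=k_jx_j\;.
$$
We claim that $(x_j)$ is negligible. With $n_j:=\exp(-jX)\,n\exp(jX)$, we have
$$
k_jf(g)=\int_N\psi(n)\big(f(g)-f(gn_j^{-1})\big)\dd n\;.
$$
Let $\|f\|_l$ be the supremum of $w^l$ times the right-invariant derivatives of $f$ of order at most $l$. Put $M:=2+\sup_\theta\|\psi\|_{L^1}$. By dominated convergence, $\|k_jf\|_l\le M\|f\|_l$ for all $j$ beyond some $j_l$. By the mean value theorem, $\|k_jf\|_l\le C_le^{-\delta j}\|f\|_{l'}$ for some $l'$. Neither $M$ nor $\delta>0$ depends on $l$. Use the second bound on the last $m$ factors of $x_j$, and the first bound on the others. This gives
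$$
\|x_jf\|_l\le C_{l,m}\,M^je^{-m\delta j}\|f\|_{l''}
$$
for every $m$. A fixed number of derivatives in $\theta$ adds only a factor polynomial in $j$. The claim follows.

Let $\iota_j,\iota_j'$ be the maps (\ref{IOTA}), induced to $G$, with $\Lambda$ replaced by $\Lambda+e^j$. Since $\z$ is central in $\n$, the operators $BA$ and $x_j$ commute with functions of $\eta$. Hence $x_j\iota_j$ is $x_j\iota$ followed by multiplication by $\exp(ie^ju)$ on $0\le u\le1$, so it is negligible. The sequence $\iota_j'R^{-j}$ is negligible too. Indeed, $\partial_u$ commutes with $R$, so each integration by parts gains $e^{-j}$ without increasing the loss due to $R^{-j}$. We thus have morphisms
$$
a:=\sum_jAR^jx_j\iota_j:\CE^\flat\to\CK\;,\qquad b:=\sum_j\iota'_jR^{-j}B:\CK\to\CE^\flat\;.
$$
Since $R$ shifts $u$ by one, the cross terms of $ba$ vanish by support. In the diagonal terms, the factors $\exp(\pm ie^ju)$ cancel. Therefore $ba=\sum_j\iota'(x_j-x_{j+1})\iota=1$.
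\EPf

\subsection{Inversion}

\begin{prop}\label{LIFT}
Let $\CK$ be any projective module. Let $Q:\CF\to\CK$ be a morphism that induces isomorphisms at $\theta=0$ and on $D$-coinvariants.
\begin{enumerate}
\item[(i)] There are morphisms $Q':\CF\to\CK$ and $\Sigma:\CK\to\CF$ such that $Q'\Sigma=1$, and such that $Q'-Q$ vanishes to infinite order at $\theta=0$.
\item[(ii)] If $G$ is contractive and $\CK$ has morphisms $A,B$ satisfying (\ref{BA}), then $Q'$ can be chosen invertible.
\end{enumerate}
\end{prop}
\Pf
We use induction on $\dim\fd$, the case $\fd=0$ being trivial. Write $\CK=p\CE$ with $p$ an idempotent morphism. Choose $\z$ as in Lemma \ref{SUB} or, for (ii), as in Lemma \ref{ABSK}. Bars denote $Z$-coinvariants. The index $0$ denotes the value of a map at $\theta=0$, extended as a constant family.

{\em Step 1: lifting.} The hypotheses pass to $\bar Q$ over $G/Z$. Lift the correction of $\bar Q$ given by induction, using (\ref{AV}), and compose it with $p$. It still vanishes to infinite order at $\theta=0$. So we may assume that $\bar Q\bar\Sigma=\bar p$ for some $\bar\Sigma:\bar\CE\to\bar\CF$ and, in case (ii), that $\bar Q$ is invertible.

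Lift $\bar\Sigma$ to $\Sigma:\CE\to\CF$. Add to it $Q_0^{-1}p_0-\Sigma_0$, which vanishes on coinvariants, and then replace $\Sigma$ by $\Sigma p$. Now $k:=p-Q\Sigma$ satisfies $k=pkp$ and $k\CE\subset\CE^{(1)}$. Since $k$ is a morphism, $k^n\CE\subset\CE^{(n)}$.

{\em Step 2: summation of $\sum k^n$.} Write $\CE=C^\infty(I)\ho\bs$ as a $C^\infty(I)$-module, and let $(h_m)$ be the canonical basis of $\bs$. Let $\|\cdot\|_l$ be the Schwartz norms of order $l$ on $\CE$, in the variables that include $\theta$ and $\eta$. Choose $\chi\in C_c^\infty(\z^\star)$ equal to $1$ near $0$. An element of $\CE^{(n)}$ has the form $f=\sum_{|\beta|=n}(\theta\eta)^\beta f_\beta$, with $f_\beta$ depending continuously on $f$. Hence, for some continuous seminorm $q_n$,
$$
\|\chi(\rho\theta\eta)f\|_{n-1}\le\rho^{-1}q_n(f)\qquad(\rho\ge1,\ f\in\CE^{(n)})\;.
$$
Put $\rho_{n,m}:=2^n(1+q_n(k^nh_m))$, which grows polynomially in $m$ for fixed $n$. Define
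$$
Th_m:=h_m+\sum_{n\ge1}\chi(\rho_{n,m}\theta\eta)\,k^nh_m\;.
$$
In the norm $\|\cdot\|_l$, the terms with $n>l$ are at most $2^{-n}$, and the others grow polynomially in $m$. So $T$ extends to a linear map on $\CE$. It is congruent to $\sum_{j<n}k^j$ modulo $\CE^{(n)}$ for every $n$, and so is $T^\natural$. After replacing $\Sigma$ by $\Sigma T^\natural p$, we may therefore assume that $k=p-Q\Sigma$ takes its values in $\CE^\flat$.

{\em Step 3: removal of the flat error.} The morphism $(Q,p):\CF\oplus\CE^\flat\to\CK$ has the right inverse $(\Sigma,k)$. By Lemma \ref{ABS}, $\CF=\CF'\oplus\CY$ with $\CY\simeq\CE^\flat$. Necessarily $\CY\subset\CF^\flat$. Let $U:\CF\to\CF\oplus\CE^\flat$ be the identity on $\CF'$ and an isomorphism $\CY\to\CY\oplus\CE^\flat$ on $\CY$. Then $Q':=(Q,p)U$ has a right inverse, which we again call $\Sigma$. Moreover, $Q'-Q$ takes its values in $\CE^\flat$. This proves (i).

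{\em Step 4: removal of the kernel.} In case (ii), the idempotent $1-\Sigma Q'$ vanishes at $\theta=0$ and on $Z$-coinvariants. It equals all its powers, so its range $\ker Q'$ is a direct summand of $\CF^\flat$. Since $\bs\oplus\C\simeq\bs$, we get $\CE^\flat\oplus\ker Q'\simeq\CE^\flat$. By Lemma \ref{ABSK}, $\CK=\CK'\oplus\CY'$ with $\CY'\simeq\CE^\flat$. The isomorphism
$$
\CF\simeq\CK'\oplus(\CY'\oplus\ker Q')\simeq\CK'\oplus\CY'=\CK
$$
differs from $Q'$ by a map with values in $\CY'\subset\CE^\flat$.
\EPf

\section{Universal deformation formulae}

\subsection{Characters and the obstruction}

\begin{prop}\label{NOGO}
If $r$ has a UDF, it is admissible. If it has a unital UDF, then $r^\sharp(\n^0)\subset[\g,[\g,\g]]$.
\end{prop}
\Pf
A UDF passes to the quotient by $[\g,\n]$, respectively by $[\g,[\g,\g]]$. So we may assume that there is a central ideal $\z$ with $[\g,\g]\subset\z\subset\n$, and that either $\z=\n$ or the UDF is unital. We must show that $r^\sharp(\n^0)=0$. We identify $V:=G/Z$ with a complement of $\z$. We use the submultiplicative weight $w(g)=e^{|gN|}(1+d(e,g))$, where $|\cdot|$ is a norm on the vector group $G/N$. Let $\bar w$ be its infimum over the cosets of $Z$.

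{\em Step 1: a product on functions.} For $l\ge1$, let $\CB_l$ be the space of functions on $G$ whose left-invariant derivatives are all $O(w^l)$. Right translations act smoothly and temperedly on the Fr\'echet algebra $\prod_{l\geq1}\CB_lt^l$, and on its analogue in two variables $t_1,t_2$. By naturality under rescaling of the variables, $\star_\theta$ respects degrees. By naturality under $(t_1,t_2)\mapsto(t^a,t^b)$, the resulting products $\CB_l\times\CB_{l'}\to\CB_{l+l'}$ agree for different $l,l'$. They form an associative product on $\bigcup\CB_l$. It commutes with left translations, again by naturality.

For $c\in\z^\star$ and $l\in\Z$, let $\CB_l^c$ consist of the functions with $f(g\exp z)=e^{ic(z)}f(g)$, $z\in\z$, whose left-invariant derivatives are all $O(\bar w^l)$. Put $\CS^c:=\bigcap_l\CB^c_l$. The formula $(f\star f')(g)=(L_g^{-1}f\star L_g^{-1}f')(e)$ gives
\begin{equation}\label{GRADED}
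\CB_l^c\star\CB_{l'}^{c'}\subset\CB_{l+l'}^{c+c'}\;,
\end{equation}
with bounds independent of $c$ and $c'$. Fix $\theta$ so small that the constant $1\star1$ is non-zero, and divide the product by this constant.

{\em Step 2: characters.} For $\mu\in\n^0+i\z^0$, let $e_\mu:=e^{\mu\circ\log}$. By invariance, $e_\mu\star e_\nu=F(\mu,\nu)e_{\mu+\nu}$. The function $F$ is continuous, is holomorphic along $\n^0_\C$, and grows polynomially when the real parts stay bounded. By associativity, $F(0,\nu)$ and $F(\nu,0)$ are idempotent, so by continuity they equal $1$. In the span of the characters, $e_\mu$ is invertible for small $\mu$. Taking powers, it is invertible for all $\mu$. Thus
$$
e_\lambda\star e_\nu\star e_\lambda^{-1}=e^{\beta(\lambda,\nu)}e_\nu\;,
$$
where $\beta$ is bilinear, and complex linear along $\n_\C^0$. For fixed $\lambda\in\n^0_\C$, the left side grows polynomially in $\nu\in i\z^0$. So ${\rm Re}\,\beta(\lambda,\nu)=0$ for all such $\lambda$ and $\nu$, and hence $\beta(\lambda,\nu)=0$.

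In particular, the non-zero multiples of the $e_\lambda$, $\lambda\in\n^0_\C$, form a commutative complex Lie group. Its exponential map provides an entire function $v$ such that the elements $\epsilon_\lambda:=v(\lambda)e_\lambda$ satisfy $\epsilon_\lambda\star\epsilon_{\lambda'}=\epsilon_{\lambda+\lambda'}$. For imaginary $\lambda$, this gives $|v(2\lambda)|\le C(1+|\lambda|)^C|v(\lambda)|^2$. Iterating, we find that $v$ grows at most exponentially on $i\n^0$. Since $v(\lambda+\lambda')=v(\lambda)v(\lambda')F(\lambda,\lambda')$, there is a single constant $A$ such that, for every $l$,
\begin{equation}\label{V}
|v(\lambda)|\le C_l\,e^{A|\lambda|}\qquad\mbox{when }|{\rm Re}\,\lambda|\le l\;.
\end{equation}

{\em Step 3: conjugation is scalar.} Put $\sigma_\lambda f:=\epsilon_\lambda\star f\star\epsilon_{-\lambda}$ and $\CA^c:=1\star\CS^c\star1$. The map $\sigma_\lambda$ commutes with left translations and is multiplicative on the spaces $\CA^c$. By Step 2 and Fourier inversion, it is the identity on $\CS^0=\CA^0$.

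For $f\in\CA^{c_0}$ and $f'\in\CA^{-c_0}$, set $\langle f,f'\rangle:=\int_Vf\star f'$. This pairing is non-zero for $c_0=0$: take $\int f\ne0$, and $f'$ close to $1$ in $\CB_1$. Extend these functions from $V$ to $G$ with central characters $\pm c_0$, and apply $\sigma_0$. By (\ref{GRADED}) and dominated convergence, their pairing is continuous in $c_0$. So, for all small $c_0$, we may choose $f,f'$ with $\langle f,f'\rangle=1$. Then $\int_VL_g(f\star f')\dd g=1$ in $\CB_l$ for large $l$. Hence
$$
h=\int_VL_gf\star(L_gf'\star h)\dd g\qquad(h\in\CA^c)\;.
$$
For $c=c_0$, the bracket lies in $\CA^0$, and we get $\sigma_\lambda h=\langle\sigma_\lambda f,f'\rangle h$. For general $c$, the formula shows that $\CA^c\ne0$ implies $\CA^{c-c_0}\ne0$. It also shows that if $\sigma_\lambda$ is scalar on $\CA^{c-c_0}$, then it is scalar on $\CA^c$, and that the scalars multiply. Therefore every $\CA^c$ is non-zero, and
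$$
\sigma_\lambda=e^{b(\lambda,c)}\quad\mbox{on }\CA^c\;,
$$
where $b$ is bilinear, and complex linear in $\lambda$.

{\em Step 4: $b=0$.} If the UDF is unital, then $\CA^c=\CS^c$. Apply $\sigma_\lambda$ to the extension of a fixed test function on $V$. We see that $e^{b(\lambda,c)}$ grows polynomially in $c$, so $b=0$.

Now suppose that $\z=\n$. We use the Gaussian projector of von Neumann \cite{vN} to find an element of $\CA^c$ with controlled derivatives. For $y\in V$ and $\mu\in V^\star$, put $c_y:=\frac12c([y,\cdot])$ and
$$
W(y,\mu)f:=e^{-i\mu(y)/2}\,\epsilon_{i(\mu+c_y)}\star L_{\exp y}f\star1\qquad(f\in\CS^c)\;.
$$
These operators satisfy the Weyl relations, with $W(0,0)=\sigma_0$. This follows from $L_{\exp y}\epsilon_\lambda=e^{-\lambda(y)}\epsilon_\lambda$ and $L_{\exp y}L_{\exp y'}=e^{-ic_y(y')}L_{\exp(y+y')}$. They grow at most exponentially. With $\kappa:=1+|c|$, the operator
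$$
\Gamma:=(2\pi)^{-\dim V}\int e^{-(\kappa|y|^2+|\mu|^2/\kappa)/4}\,W(y,\mu)\dd y\dd\mu
$$
is thus an idempotent with range in $\CA^c$. It is non-zero, because its conjugates by the $W$'s give the Fourier transform of the integrand, and $W(0,0)\neq0$.

Integrating first in $\mu$, write $\Gamma f=\int\Phi(y,\cdot)\star L_{\exp y}f\star1\dd y$, with $\Phi$ a function on $V\times V$. We have
$$
A|\mu+c_y|-(\kappa|y|^2+|\mu|^2/\kappa)/8\le C\kappa\;.
$$
Shifting the contour in $\mu$ and using (\ref{V}), we see that each derivative of $\Phi$ is $O(e^{A'\kappa-l|y|-l|x|})$ for every $l$. The constant $A'$ depends neither on $l$ nor on the derivative. So $e^{-A'\kappa}\Phi$ is bounded in $\CS^0\ho\CS^0$. For $\psi\in\CS^0$, the function $\int\psi(y)L_{\exp y}f\dd y$ lies in $\CB_1^c$. Each of its seminorms is at most a power of $\kappa$, times a seminorm of $\psi$, times $\sup|f|$. By (\ref{GRADED}), each defining seminorm $q$ of $\CS^c$ therefore satisfies
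$$
q(\Gamma f)\le C_q\,e^{(A'+1)\kappa}\sup|f|\;.
$$
Take $f=\Gamma f\neq0$, and bound $\sup|\sigma_\lambda f|$ by such a seminorm. We get $|e^{b(\lambda,c)}|\le C_\lambda e^{(A'+1)|c|}$. Thus ${\rm Re}\,b(\lambda,c)\le(A'+1)|c|$ for every complex $\lambda$. This forces $b=0$.

{\em Step 5.} We have shown that $e_\lambda$ commutes with $1\star_\theta f\star_\theta1$ for all $\lambda\in\n^0$, all $f\in\CS^c$ and all small $\theta$. At first order in $\theta$, this says that $r(\lambda,{\rm d}_ef)=0$. The differentials ${\rm d}_ef$ span $\g^\star_\C$, so $r^\sharp\lambda=0$.
\EPf

\subsection{Deformed products}

\begin{thm}\label{MAIN}
Let $G$ be an exponential Lie group, let $N$ be a connected nilpotent normal subgroup containing $[G,G]$, and let $r\in\bigwedge^2\g$ satisfy $[r,r]=0$.
\begin{enumerate}
\item[(i)] There is a UDF for $r$ if and only if $r^\sharp(\n^0)\subset[\g,\n]$.
\item[(ii)] In that case, it can be chosen so that its Taylor series is given by a Drinfel'd twist in $\CU(\g)^{\otimes2}[[\theta]]$, and so that
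$$
x\star_\theta a=x\,(\bP_\theta a)\;,\qquad a\star_\theta x=(\bP_\theta a)\,x\qquad(x\mbox{ invariant})\;.
$$
Here $\bP_\theta$ is a natural projection of $\A^\infty$ with $\bP_\theta=1+O(\theta^\infty)$.
\item[(iii)] If moreover $G$ is contractive, or if $r\in\bigwedge^2\n$, one can take $\bP_\theta=1$, so that the UDF is unital.
\end{enumerate}
\end{thm}
\Pf
Necessity is Proposition \ref{NOGO}. Let $r$ be admissible. Propositions \ref{DECAY}, \ref{QUANT} and \ref{LIFT} give morphisms $Q:\CF\to\CK$ and $\Sigma:\CK\to\CF$ with $Q\Sigma=1$. The Taylor series of $Q$ is differential and starts with $1$, and that of $\Sigma$ is its inverse. Set
$$
f\diamond f':=\Sigma(Qf\circ Qf')\qquad(f,f'\in\CF)\;.
$$
This product is associative and invariant, and it satisfies Proposition \ref{DECAY} (i). Its Taylor series is a left-invariant differential star product quantizing $r$.

We pass to $\A$ by averaging, as for Rieffel's proper actions \cite{Ri90}. Extend $\diamond$ to $\CF\ho\A^\infty$, on which $G$ acts by the automorphisms $\gamma_g:=L_g\otimes\alpha_g$. Since $\alpha$ is tempered, the integrals
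$$
f\bullet f':=\int_Gf\diamond\gamma_gf'\dd g\;,\qquad\Pi f:=\int_G(\gamma_gf)(e)\dd g\;\in\;C^\infty(I,\A^\infty)
$$
converge and are continuous in $f$ and $f'$. The product $\bullet$ is associative, because both bracketings of a triple product equal $\iint f\diamond\gamma_gf'\diamond\gamma_hf''\dd g\dd h$. The map $\Pi$ has the right inverse $(ja)(g):=\phi(g)\alpha_ga$. We define
\begin{equation}\label{UDF}
a\star b:=\Pi(ja\bullet jb)\;.
\end{equation}

Let $\delta$ be the character with $\int u(gh)\dd g=\delta(h)\int u$. Every $f$ equals $\int\gamma_g(\phi\,\gamma_g^{-1}f)\dd g$. So a linear map $T$ with $T\gamma_h=\delta(h)T$ satisfies
$$
Tf=T\Big(\phi\int\gamma_gf\dd g\Big)=Tj\Pi f\;.
$$
Now $\Pi\gamma_h=\delta(h)\Pi$, $f\bullet\gamma_hf'=\delta(h)f\bullet f'$ and $\gamma_hf\bullet f'=\gamma_h(f\bullet f')$. The preceding remark thus applies to $\Pi(f\bullet f')$ in each variable, and gives $\Pi(f\bullet f')=\Pi f\star\Pi f'$. Hence (\ref{UDF}) is associative. Naturality and continuity are clear from the formula.

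For $h\in G$, we have $\alpha_h(a\star b)=\iint(\gamma_gja\diamond\gamma_{g'}jb)(h)\dd g\dd g'$, and $\int\gamma_gja\dd g$ is the orbit function $h\mapsto\alpha_ha$. The Taylor coefficients of $a\star_\theta b$ are therefore those of $\diamond$, applied to the two orbit functions at $e$. They are given by elements of $\CU(\g)^{\otimes2}$, and (\ref{UDF}) is a UDF for $r$.

By the same remark, the idempotent $\Sigma Q=1+O(\theta^\infty)$ descends to a projection $\bP:=\Pi\,\Sigma Q\,j$. For invariant $x$, we have $jx=\phi\otimes x$. Note also that $\Pi(f\bullet f')=\Pi\int\gamma_gf\diamond f'\dd g$. Proposition \ref{DECAY} (ii), with $k'=Q\phi$, now gives $x\star a=c\,x(\bP a)$ and $a\star x=c\,(\bP a)x$, where $c(0)=1$. We shrink $I$ and divide the product by $c$. This proves (ii). If $G$ is contractive, Proposition \ref{LIFT} (ii) allows $\Sigma Q=1$, so that $\bP=1$.

Finally, let $r\in\bigwedge^2\n$, so that $S\subset N$. We replace $\CK_S$ by the algebra of Pedersen's Weyl calculus \cite{Pe,BB}. On the hyperplane $\mathcal O:=\{\xi\in\tilde\s^\star:\xi(\bc)=1\}$, write $f(\xi)=\int_\s\check f(X)e^{i\xi(X)}\dd X$ and set
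$$
(f\circ f')(\xi):=\iint\check f(X)\,\check f'(Y)\,e^{\frac i\theta\xi(\log(\exp\theta X\exp\theta Y))}\dd X\dd Y\;.
$$
This is a twisted convolution, for a group law and a phase that are polynomial in $(\theta,X,Y)$. So it is an associative product on $C^\infty(I,\CS(\mathcal O))$, and polynomials are multipliers for it. It is invariant under the coadjoint action. Its Taylor series is differential and quantizes $r$, up to the sign of $\theta$.

As in Lemma \ref{CLASS}, the orbit map $S\to\mathcal O$ is a tempered diffeomorphism. So this algebra equals $\CF(S)$ as a module. The adjoint representation on $\tilde\s$, viewed as a unitriangular matrix $u$ of polynomials on $\mathcal O$, is invertible for $\circ$ and satisfies (\ref{REMOVE}). This gives Proposition \ref{DECAY} (i). Proposition \ref{DECAY} (ii) holds because $\int L_gf\dd g$ converges to a constant as a tempered distribution, and $1$ is the unit. The construction above then applies with $Q=\Sigma=1$.
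\EPf

\begin{cor}
Take for $N$ the nilradical.
\begin{enumerate}
\item[(i)] Every exact symplectic structure on an exponential Lie algebra has a UDF. The symplectic structure of Example \ref{EX} (iii) has none.
\item[(ii)] On a simply connected nilpotent group, every $r$ has a unital UDF.
\item[(iii)] Let $G=AN$ be a negatively curved K\"ahlerian group, or the Iwasawa factor of any real semisimple Lie group. Then $r$ has a UDF if and only if its image in $\bigwedge^2(\g/\n)$ vanishes. In that case it has a unital one, which applies in particular to all strongly continuous actions on Banach algebras.
\end{enumerate}
\end{cor}
\Pf
Items (i) and (ii) follow from Example \ref{EX}. In (iii), all weights of $\fa$ on $\n$ are positive on some element of $\fa$. So $G$ is contractive and $[\g,\n]=\n$.
\EPf

\begin{rmk}
{\rm (i) The projection $\bP_\theta$ cannot always be removed. Let $\g=\langle X,Y,E,V\rangle$, the only non-zero brackets being $[X,Y]=E$ and $[X,V]=V$. Take $r=X\wedge E$ and $\n=\langle Y,E,V\rangle$. Then $r^\sharp(\n^0)=\R E$ lies in $[\g,\n]$, but not in $[\g,[\g,\g]]=\R V$. So $r$ has a UDF, and by Proposition \ref{NOGO} it has no unital one.

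(ii) Some questions are left open. We have not determined exactly when a unital UDF exists outside the cases of Theorem \ref{MAIN} (iii). The obstruction uses actions of exponential growth, so it does not exclude formulae defined for isometric actions only. Finally, the formulae of \cite{Bi07,BG} have explicit kernels, and \cite{BG} also deforms involutions and $C^\star$-norms. We make no such claim for (\ref{UDF}).}
\end{rmk}

\end{document}
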